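\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PS}{\mathbb{S}^n}
\newcommand{\De}{\mathbb{D}}
\newcommand{\hP}{\hat{P}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\PGL}{\mathbf{PGL}_{n+1}(\R)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the Choi--Lee theorem]{A short proof of the Choi--Lee theorem on weakly orderable hyperbolic Coxeter orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Real projective structure, Coxeter orbifold, Deformation space, Infinitesimal rigidity}

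\begin{abstract}
A compact hyperbolic Coxeter $n$--polytope $P$ with mirrored facets is an orbifold $\hP$ carrying a real projective structure. Let $n\geq 3$, let $f$ be the number of facets, and let $e_+$ be the number of ridges of order at least $3$. Choi and Lee proved that the deformation space of real projective structures on $\hP$ is a cell of dimension $e_+-n$ near the hyperbolic point, provided that $\hP$ is weakly orderable and $P$ has $nf-n(n+1)/2$ ridges. We give a short proof. The equations at the right-angled ridges are solved one facet at a time. The remaining equations are independent because the dihedral angles vary freely among hyperbolic polytopes, which we deduce from Cauchy's count of sign changes. Beyond standard facts on polytopes and plane graphs, we quote only the Ehresmann--Thurston principle.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $n\geq 3$. A \emph{Coxeter $n$--orbifold} is a compact polytope whose facets are regarded as mirrors. Along a \emph{ridge} $F_i\cap F_j$, that is, a face of codimension two, the local group is dihedral of order $2n_{ij}$. The integer $n_{ij}\geq 2$ is the \emph{order} of the ridge.

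Put $V=\R^{n+1}$, write $\PS$ for the sphere of rays in $V$, and let $G$ be the group of linear maps of $V$ with determinant $\pm1$. A \emph{real projective structure} on an orbifold $Q$ is described by a \emph{development pair} $(D,h)$. Here $h\colon\pi_1(Q)\to G$ is a homomorphism and $D$ is an $h$--equivariant immersion of the universal cover into $\PS$. Such pairs, taken up to isotopy and up to the action of $G$, form the \emph{deformation space} $\De(Q)$.

Give $V$ the form $\ip{x}{y}=-x_1y_1+x_2y_2+\dots+x_{n+1}y_{n+1}$. The time-like rays with $x_1>0$ make up the Klein model of $\mathbb{H}^n$. A compact convex polytope $P\subset\mathbb{H}^n$ with dihedral angles $\pi/n_{ij}$ is a \emph{compact hyperbolic Coxeter polytope}. It determines a Coxeter orbifold $\hP$ and a point $t\in\De(\hP)$, the \emph{hyperbolic point}. We write $e_+$ for the number of ridges of order at least $3$.

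Projective deformations of hyperbolic reflection groups go back to Kac and Vinberg \cite{KV}, and Vinberg \cite{Vin71} developed their general theory. Three--dimensional examples were studied by Choi \cite{Choi06}, Marquis \cite{Marquis}, and Choi, Hodgson and Lee \cite{CHL}; see \cite{CLM18} for a survey. Choi and Lee \cite{CL} then determined $\De(\hP)$ near $t$ under the following combinatorial condition.

\begin{definition}\label{def:wo3}
A Coxeter $3$--orbifold is \emph{weakly orderable} if its faces can be numbered so that no face shares edges of order $2$ with more than three later faces.
\end{definition}

\begin{corollary}[Choi--Lee]\label{cor:three}
If $P$ is a compact hyperbolic Coxeter $3$--polytope and $\hP$ is weakly orderable, then $t$ has a neighborhood in $\De(\hP)$ homeomorphic to $\R^{e_+-3}$.
\end{corollary}

To \emph{truncate} a vertex of a polytope is to cut it off by a hyperplane separating it from the other vertices. A \emph{truncation polytope} results from finitely many such cuts, starting from an $n$--simplex in $\PS$.

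\begin{corollary}[Choi--Lee]\label{cor:trunc}
If a compact hyperbolic Coxeter $n$--polytope $P$ is a truncation polytope, then $t$ has a neighborhood in $\De(\hP)$ homeomorphic to $\R^{e_+-n}$.
\end{corollary}

Both are consequences of the main theorem of \cite{CL}, which is Theorem \ref{thm:main} below. It gives a cell of dimension $e_+-n$ whenever $\hP$ is weakly orderable and $P$ has $f$ facets and $nf-n(n+1)/2$ ridges. Our purpose is to give a simpler proof of that theorem in full generality.

Greene's thesis \cite{Greene} contains a second, cohomological proof of Corollary \ref{cor:three}; we rely on the accounts of it in \cite{CL} and \cite[Theorem 7.7]{CLM18}. The whole deformation space has been studied for special classes: truncation polytopes \cite{Marquis,CLM22}, orderable polytopes \cite{CP}, and cubes \cite{Seo}.

The proof in \cite{CL} has three parts. It identifies all of $\De(\hP)$ with a space of Cartan matrices, using Vinberg's theory and theorems of Koszul, Benoist, Qi, Charney--Davis and Davis. It finds the rank of the hyperbolic equations from the rigidity theorems of Mostow and Weil. Finally, it compares this with the rank of Vinberg's equations by row and column operations on the full Jacobian matrix.

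We replace the first part by an explicit local slice, the second by a count of signs, and the third by the following observation. Weak orderability lets us solve the equations at the ridges of order $2$ facet by facet, so these equations cut out a manifold. To see that the other equations are independent on this manifold, it is enough to test them on hyperbolic reflections, where they just prescribe dihedral angles. No cohomology is needed, and neither is the discreteness of the deformed groups.

Several ingredients are borrowed. The equations are Vinberg's \cite{Vin71}. Using the order of the facets to make a linear system triangular is an idea of \cite{Choi06,CL}. Comparison with the hyperbolic equations appears in \cite{CHL,CL}, and Kapovich \cite{Kapovich} has an analogous result for conformal structures. Proposition \ref{prop:angles} is known: it follows from Weil's theorem \cite{Weil}, and it is a polar form of the infinitesimal rigidity of simplicial polytopes, due to Dehn \cite{Dehn} and, in higher dimensions, to Whiteley \cite{Whiteley}. We prove it by the method of Cauchy \cite{Cauchy}, which Andreev \cite{Andreev} also applied to hyperbolic polyhedra. What we contribute is the shorter route through these ideas.

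Section \ref{s:prelim} fixes notation and states the Ehresmann--Thurston principle. Section \ref{s:def} passes from structures to representations in Section \ref{subs:slice}, and from representations to equations in Section \ref{subs:eq}. In Section \ref{subs:angles} we show that the dihedral angles vary freely. The main theorem is stated in Section \ref{subs:main}, and it is proved, with its corollaries, in the rest of Section \ref{s:local}. Section \ref{s:ex} shows on examples where each hypothesis is needed.

\section{Preliminary}\label{s:prelim}

\subsection{Notation}\label{subs:notation}

Fix a compact hyperbolic Coxeter $n$--polytope $P$ with facets $F_1,\dots,F_f$, and place it in the affine hyperplane $x_1=1$ of $V$. The quadric
\[ S=\{x\in V \mid \ip{x}{x}=1\} \]
is an $n$--manifold with tangent spaces $T_xS=x^\perp$. Let $\nu_i\in S$ be the inward normal of $F_i$, and put $\nu=(\nu_1,\dots,\nu_f)$. The cone over $P$ is defined by the inequalities $\ip{\nu_i}{x}\geq0$. Since $P$ is compact, the nonzero vectors of this cone are time-like and the $\nu_i$ span $V$.

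Let $E$ be the set of pairs $(i,j)$, $i<j$, for which $F_i\cap F_j$ is a ridge. For these pairs $\ip{\nu_i}{\nu_j}=-\cos(\pi/n_{ij})$. Split $E$ into $E_2$, where $n_{ij}=2$, and $E_+$, where $n_{ij}\geq3$. The three sets have $e$, $e_2$ and $e_+$ elements. Put
\[ \delta_P=e-nf+\tfrac{n(n+1)}{2}. \]

We use two standard facts (see \cite{Vin85}). First, $P$ is \emph{simple}: each vertex $p$ lies in exactly $n$ facets, any two of which share a ridge, and their normals form a basis of $p^\perp$. Second,
\[ \Gamma:=\pi_1(\hP)=\langle\, r_1,\dots,r_f \mid r_i^2,\ (r_ir_j)^{n_{ij}} \text{ for } (i,j)\in E\,\rangle , \]
and the hyperbolic holonomy is $h_0(r_i)x=x-2\ip{\nu_i}{x}\nu_i$.

We view $\Hom(\Gamma,G)$ as a subspace of $G^f$. A \emph{reflection} is an involution of $V$ whose $(-1)$--eigenspace is a line. The trace is locally constant on involutions, so an involution near a reflection is a reflection. Note that $G/\{\pm I\}=\PGL$ has dimension $n(n+2)$.

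\subsection{The Ehresmann--Thurston principle}

Let $\widetilde{\De}(\hP)$ be the space of development pairs modulo isotopy, with the topology induced by the $C^s$--topology, $s\geq1$. The group $G$ acts by $g\cdot(D,h)=(g\circ D,ghg^{-1})$, and $\De(\hP)=\widetilde{\De}(\hP)/G$. The following general principle holds for every geometry and every closed orbifold with finitely presented fundamental group. We state the case we need.

\begin{theorem}[{\cite[Theorem 1]{Choi04}}]\label{thm:ET}
The $G$--equivariant map $\hol\colon\widetilde{\De}(\hP)\to\Hom(\Gamma,G)$ induced by $(D,h)\mapsto h$ is a local homeomorphism.
\end{theorem}

\section{Deformation spaces and representation spaces}\label{s:def}

The two lemmas of this section hold for every $P$.

\subsection{A slice for the conjugation action}\label{subs:slice}

We normalize a representation by a basis taken from the orbit of one reflection vector.

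\begin{lemma}\label{lem:slice}
Suppose that, near $h_0$, the set $\Hom(\Gamma,G)$ is a smooth $d$--dimensional submanifold of $G^f$. Then $t$ has a neighborhood in $\De(\hP)$ homeomorphic to $\R^{d-n(n+2)}$.
\end{lemma}

\begin{proof}
We first check that the span $W$ of $h_0(\Gamma)\nu_1$ is $V$. As $h_0(r_i)$ preserves $W$, each $\nu_i$ lies in $W$ or in $W^\perp$. So an interior point of $P$ can be written as $x'+x''$ with $x'\in W$ and $x''\in W^\perp$. For each $i$, one of $\ip{\nu_i}{x'}$ and $\ip{\nu_i}{x''}$ is zero and the other is positive. Hence $x'$ and $x''$ lie in the cone over $P$, and $x'\neq0$ because $\nu_1\in W$. Two time-like vectors are never orthogonal, so $x''=0$. Thus no $\nu_i$ lies in $W^\perp$, and $W=V$.

Choose $\gamma_0,\dots,\gamma_n\in\Gamma$ so that the vectors $h_0(\gamma_k)\nu_1$ form a basis. Let $\Omega$ be the set of $h\in\Hom(\Gamma,G)$ such that $h(r_1)$ is a reflection and the vectors $h(\gamma_k)b$ form a basis, where $b$ is a $(-1)$--eigenvector of $h(r_1)$. For $h\in\Omega$, let $\beta(h)\in\PGL$ be the class of the linear map
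\[ h_0(\gamma_k)\nu_1\longmapsto h(\gamma_k)b,\qquad k=0,\dots,n. \]
This class does not depend on the choice of $b$. Locally we may take $b=y-h(r_1)y$ for a fixed $y\in V$, so $\Omega$ is open and $\beta$ depends smoothly on the matrices $h(r_i)$. Moreover, $\Omega$ is invariant under conjugation and
\[ \beta(ghg^{-1})=[g]\,\beta(h). \]
This identity makes $\beta$ a submersion at $h_0$. Therefore $\Sigma=\beta^{-1}(1)$ is a manifold of dimension $d-n(n+2)$ near $h_0$.

The same identity shows that $z\mapsto\beta(\hol\, z)^{-1}\cdot z$, which is defined up to $\pm I$, induces a homeomorphism from the open neighborhood $\hol^{-1}(\Omega)/G$ of $t$ onto $\hol^{-1}(\Sigma)/\{\pm I\}$. Its inverse is induced by inclusion. By Theorem \ref{thm:ET}, the map $\hol^{-1}(\Sigma)\to\Sigma$ is a local homeomorphism. It is invariant under $\pm I$, so it descends to a local homeomorphism $\hol^{-1}(\Sigma)/\{\pm I\}\to\Sigma$, which sends $t$ to $h_0$.
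\end{proof}

\subsection{The representation space as a solution space}\label{subs:eq}

For $(u,v)\in S^f\times S^f$ near $(\nu,\nu)$, put
\[ R_i=I-\alpha_i\otimes v_i,\qquad\text{where}\quad \alpha_i=\frac{2\ip{u_i}{\cdot\,}}{\ip{u_i}{v_i}}. \]
This is the reflection that fixes $u_i^\perp$ and reverses $v_i$. The fixed hyperplane and the reversed line determine a reflection and depend smoothly on it. So $(u,v)$ is a smooth coordinate system for the $f$--tuples of reflections near $h_0$. The hyperbolic reflections correspond to the diagonal $u=v$.

Define $\Phi=(\Phi_2,\Phi_+)$, with values in $\R^{2e_2}\times\R^{e_+}$, by
\begin{align*}
\Phi_2(u,v)&=\bigl(\ip{u_i}{v_j},\ \ip{v_i}{u_j}\bigr)_{(i,j)\in E_2},\\
\Phi_+(u,v)&=\bigl(c_{ij}-\cos^2(\pi/n_{ij})\bigr)_{(i,j)\in E_+},
\qquad c_{ij}=\frac{\ip{u_i}{v_j}\ip{u_j}{v_i}}{\ip{u_i}{v_i}\ip{u_j}{v_j}}.
\end{align*}

\begin{lemma}\label{lem:eq}
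In these coordinates, $\Hom(\Gamma,G)$ coincides with $\Phi^{-1}(0)$ near $h_0$.
\end{lemma}

\begin{proof}
A representation near $h_0$ sends each $r_i$ to a reflection, so only the relations $(R_iR_j)^{n_{ij}}=I$ have to be examined.

For $(i,j)\in E_2$, the relation says that
\[ R_iR_j-R_jR_i=\alpha_i(v_j)\,\alpha_j\otimes v_i-\alpha_j(v_i)\,\alpha_i\otimes v_j \]
vanishes. Since $v_i$ and $v_j$ are independent, this means $\alpha_i(v_j)=\alpha_j(v_i)=0$.

For $(i,j)\in E_+$, write $c_{ij}=\cos^2\theta$ with $\theta$ near $\pi/n_{ij}\in(0,\pi/2)$. The product $R_iR_j$ is the identity on the codimension-two subspace $u_i^\perp\cap u_j^\perp$. It has determinant $1$ and trace
\[ n-3+4c_{ij}=n-1+2\cos2\theta. \]
Its other two eigenvalues are thus the non-real numbers $\exp(\pm2\theta\sqrt{-1})$, and it is diagonalizable over $\mathbb{C}$. Hence the relation holds exactly when $\theta=\pi/n_{ij}$.
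\end{proof}

\section{Projective structures close to the hyperbolic point}\label{s:local}

\subsection{Varying the dihedral angles}\label{subs:angles}

The first lemma is Cauchy's argument in linear form.

\begin{lemma}\label{lem:cauchy}
Give each edge $pq$ of $P$ a real weight $w_{pq}=w_{qp}$. Suppose that for every $2$--face, with vertices $p_1,\dots,p_m,p_{m+1}=p_1$ in cyclic order,
\begin{equation}\label{eqn:face}
\sum_{k=1}^m w_{p_kp_{k+1}}\,p_k\wedge p_{k+1}=0 .
\end{equation}
Then all weights are zero.
\end{lemma}

\begin{proof}
We claim that around a $2$--face whose weights are not all zero, the nonzero weights change sign at least four times. Let $U$ be the $3$--dimensional span of the face. Equation \eqref{eqn:face} gives $\sum w_k\ell_k=0$, where $w_k=w_{p_kp_{k+1}}$ and $\ell_k=\det(p_k,p_{k+1},\cdot\,)\in U^*$. The forms $\ell_k$ define the sides of the face, and for a suitable orientation of $U$ they are positive in its interior. Up to positive factors they are therefore the vertices of the polar polygon, in cyclic order.

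If there are at most two sign changes, these vertices split into two arcs, one possibly empty, with $w_k\geq0$ on the first and $w_k\leq0$ on the second. By convexity, a line strictly separates the two arcs. In other words, some $y\in U$ has $\ell_k(y)>0$ on the first arc and $\ell_k(y)<0$ on the second. Then $0=\sum w_k\ell_k(y)=\sum|w_k|\,|\ell_k(y)|$, so every $w_k$ vanishes. This proves the claim.

Now suppose that some edge has nonzero weight, and choose a $3$--dimensional face of $P$ containing it. In the dual graph of that face, keep only the edges of nonzero weight and their endpoints. We get a simple plane graph, say with $N$ vertices, having at least four sign changes around each vertex. In particular $N\geq3$, so we can add edges until the graph triangulates the sphere \cite[Section 4.2]{Diestel}. Give the new edges arbitrary signs, which cannot lower the number of sign changes around a vertex.

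At least $4N$ corners now lie between edges of opposite sign. But there are $2N-4$ triangles by Euler's formula, and each has at most two such corners. So $4N\leq4N-8$, a contradiction.
\end{proof}

The dihedral angles of the polytopes near $P$ are recorded by the map
\[ \Psi\colon S^f\to\R^{e},\qquad \Psi(x_1,\dots,x_f)=\bigl(\ip{x_i}{x_j}\bigr)_{(i,j)\in E}. \]

\begin{proposition}\label{prop:angles}
If $\delta_P=0$, then $D\Psi$ is surjective at $\nu$.
\end{proposition}

\begin{proof}
Identify $\Lambda^2V$ with the space of skew-adjoint maps of $V$ by $(x\wedge y)z=\ip{x}{z}y-\ip{y}{z}x$. Let $(\dot\nu_1,\dots,\dot\nu_f)\in\ker D\Psi$, so that
\begin{equation}\label{eqn:flex}
\ip{\dot\nu_i}{\nu_j}+\ip{\nu_i}{\dot\nu_j}=0\qquad\text{if } i=j \text{ or } (i,j)\in E.
\end{equation}
A vertex $p$ and the normals of the facets through $p$ form a basis of $V$. By \eqref{eqn:flex}, the rule $\omega(\nu_i,\cdot\,)=\ip{\dot\nu_i}{\cdot\,}$ for these normals defines an alternating form $\omega$ on $V$. Thus there is $X_p\in\Lambda^2V$ with $X_p\nu_i=\dot\nu_i$ whenever $p\in F_i$.

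If $pq$ is an edge, then $X_q-X_p$ kills the normals of the $n-1$ facets containing it, and these span $\{p,q\}^\perp$. The skew-adjoint maps that kill this codimension-two subspace are the multiples of $p\wedge q$. Hence
\[ X_q-X_p=w_{pq}\,p\wedge q,\qquad w_{pq}=w_{qp}. \]
Summing around a $2$--face gives \eqref{eqn:face}, so all $w_{pq}$ vanish by Lemma \ref{lem:cauchy}. The edge graph of $P$ is connected, so all $X_p$ equal a single $X$, and $\dot\nu_i=X\nu_i$ for every $i$. It follows that $\dim\ker D\Psi\leq n(n+1)/2$, and the rank of $D\Psi$ is at least $nf-n(n+1)/2=e$.
\end{proof}

\subsection{The main theorem}\label{subs:main}

\begin{definition}\label{def:wo}
The orbifold $\hP$ is \emph{weakly orderable} if the facets can be numbered so that, for each $i$, the set
\[ \mathcal{F}_i=\{F_j \mid (i,j)\in E_2\} \]
of later facets meeting $F_i$ in a ridge of order $2$ has at most $n$ members, and their normals are linearly independent.
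\end{definition}

The second requirement is the general position condition of \cite{CL}.

\begin{theorem}[{Choi--Lee \cite[Section 4.4]{CL}}]\label{thm:main}
Let $P$ be a compact hyperbolic Coxeter $n$--polytope, $n\geq3$, such that
\begin{enumerate}
\item[$(C1)$] $\delta_P=0$, and
\item[$(C2)$] $\hP$ is weakly orderable.
\end{enumerate}
Then the hyperbolic point has a neighborhood in $\De(\hP)$ homeomorphic to $\R^{e_+-n}$.
\end{theorem}

\subsection{The main lemma}\label{subs:lemma}

\begin{lemma}\label{lem:main}
Under $(C1)$ and $(C2)$, the differential $D\Phi$ is surjective at $(\nu,\nu)$.
\end{lemma}

\begin{proof}
It suffices to show that $D\Phi_2$ is surjective and that $D\Phi_+$ is surjective on $\ker D\Phi_2$.

Number the facets as in Definition \ref{def:wo}. For tangent vectors $\dot u_i,\dot v_i\in\nu_i^\perp$, the components of $D\Phi_2$ are
\[ \ip{\dot u_i}{\nu_j}+\ip{\nu_i}{\dot v_j}\quad\text{and}\quad\ip{\dot v_i}{\nu_j}+\ip{\nu_i}{\dot u_j},\qquad F_j\in\mathcal{F}_i. \]
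To give them prescribed values, choose $(\dot u_i,\dot v_i)$ for $i=f,f-1,\dots,1$ in turn. At step $i$ we have to prescribe the products of $\dot u_i$ and of $\dot v_i$ with the normals of the facets in $\mathcal{F}_i$. This is possible because those normals are independent vectors of the nondegenerate space $\nu_i^\perp$. So $D\Phi_2$ is surjective.

Now restrict to the diagonal $u=v=x$. There both components of $\Phi_2$ at $(i,j)\in E_2$ equal $\ip{x_i}{x_j}$. For $(i,j)\in E_+$ we have $c_{ij}=\ip{x_i}{x_j}^2$ and $\ip{\nu_i}{\nu_j}\neq0$. By Proposition \ref{prop:angles}, we can choose $\dot x$ so that $D\Psi(\dot x)$ vanishes on $E_2$ and takes any given values on $E_+$. Then $(\dot x,\dot x)$ lies in $\ker D\Phi_2$, and $D\Phi_+(\dot x,\dot x)$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Lemmas \ref{lem:eq} and \ref{lem:main} and the implicit function theorem, $\Hom(\Gamma,G)$ is near $h_0$ a smooth submanifold of $G^f$ of dimension
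\[ d=2nf-2e_2-e_+=2(nf-e)+e_+=n(n+1)+e_+. \]
Lemma \ref{lem:slice} gives a cell of dimension $d-n(n+2)=e_+-n$. \hfill$\Box$

\subsection{Proofs of Corollaries \ref{cor:three} and \ref{cor:trunc}}

\begin{proof}[Proof of Corollary \ref{cor:three}]
For a simple $3$--polytope, Euler's formula gives $e=3f-6$, which is $(C1)$. The normals of any three facets are independent, since they represent three vertices of the polar polytope and no three vertices are collinear. Thus Definition \ref{def:wo3} implies $(C2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trunc}]
A simplex has $\delta_P=0$. Truncating a vertex of a simple polytope gives a simple polytope with one more facet and $n$ more ridges, so $(C1)$ holds. Number the facets from the most recently created to the oldest, ending with those of the simplex. If $F_i$ was created by truncating $p$, then its later neighbors are the $n$ facets that passed through $p$, and their normals are independent. If $F_i$ comes from the simplex, then its later neighbors are at most $n$ facets of the simplex, whose normals are also independent. This gives $(C2)$.
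\end{proof}

\section{Examples}\label{s:ex}

Condition $(C2)$ served only to make $D\Phi_2$ surjective. Condition $(C1)$ served to make $D\Psi$ surjective and to simplify the dimension count. Two examples of Choi and Lee show that each surjectivity can fail.

The $3$--polytope of \cite[Section 5.2]{CL} satisfies $(C1)$ and has $e_+=3$. If $D\Phi_2$ were surjective, our proof would make $t$ an isolated point. But this orbifold can be bent along a totally geodesic suborbifold, so $D\Phi_2$ is not surjective.

The $4$--polytope of \cite[Section 5.3]{CL} satisfies $(C2)$ and has $f=6$ and $e=15$. The kernel of $D\Psi$ contains the $10$--dimensional space of infinitesimal isometries, so its rank is at most $14$. Choi and Lee show that $\De(\hP)$ is singular at $t$ in this case.

\end{document}
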